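\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scr}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{A Short Proof of the $1/\eu$ Guarantee for Online Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider edge-weighted online bipartite matching with probing and commitment, in the random order model. Borodin, MacRury and Rakheja showed that an algorithm based on a configuration LP earns a $1/\eu-1/n$ fraction of the value of an optimum offline probing algorithm, where $n$ is the number of arrivals. The hard step is to show that the LP upper bounds this value. Earlier proofs do so by introducing a second probing problem and proving that it has a non-adaptive optimum. We read a feasible LP solution directly off the offline algorithm: for each online vertex, record the probes it would receive if all of its edges were inactive. A one-step induction then yields the competitive ratio, for the same algorithm and in the same generality. The original theorem also asserts an efficient implementation from membership queries. We show that this assertion is false, and that it holds with demand queries instead.
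\end{abstract}

\section{Introduction}

In a stochastic matching problem, an algorithm knows the probability with which each edge exists, but must probe an edge to learn whether it does. Probes are limited, and a successful probe commits the algorithm to the edge. The offline problem is due to Chen et al.~\cite{Chen}, and online versions were introduced by Bansal et al.~\cite{Bansal} and by Mehta and Panigrahi~\cite{MP}.

When no probing is needed, Kesselheim et al.~\cite{KRTV} attain the optimal asymptotic competitive ratio of $1/\eu$ for edge weights and random order arrivals. Borodin, MacRury and Rakheja \cite[Theorem 1.1]{BMR} extended this ratio to the probing model, under very general probing constraints. Their theorem is the subject of this paper.

Its proof rests on the fact that a configuration LP upper bounds every offline probing algorithm, including those which move back and forth between online vertices. To establish this, \cite{BMR} defines a relaxed probing problem and imports from \cite{BMRprophet} the lemma that this problem has a non-adaptive optimum. The journal version \cite{BM} keeps this approach. It counts the lemma among its hardest steps, and raises the possibility of a simpler proof of the LP bound. More recently, Derakhshan, Ghasemi and MacRury \cite{DGM} proved an LP bound for a model with actions and two-sided patience, again by finding a structured optimum of a relaxed problem. Brubach et al.~\cite{BGMS} introduced the LP independently for patience constraints, but they compare it to a weaker benchmark, which must finish with one online vertex before starting another.

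\subsection{Preliminaries}

A \textbf{stochastic graph} $G=(U,V,E)$ has offline vertices $U$, online vertices $V$ and edges $E=U\times V$. We write $n:=|V|$, and $\partial(v)$ for the set of edges at $v$. Each edge $e$ has a weight $w_e\ge 0$ and is \textbf{active} with probability $p_e$, independently of the other edges. Its \textbf{state}, active or inactive, is hidden until it is \textbf{probed}.

Each $v\in V$ has a \textbf{probing constraint} $\scr{C}_v$. This is a non-empty set of strings of distinct edges of $\partial(v)$, and the edges probed at $v$, listed in order, must form a string of $\scr{C}_v$. As in \cite{BMR}, we assume that $\scr{C}_v$ is \textbf{substring-closed}, meaning closed under deleting entries from a string. It is \textbf{permutation-closed} if it is closed under reordering. For example, $v$ has \textbf{patience} $\ell$ if $\scr{C}_v$ consists of all strings of length at most $\ell$. Every algorithm must \textbf{respect commitment}: its matching gains an edge exactly when that edge is probed, is active, and has both endpoints unmatched.

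An \textbf{online probing algorithm} initially knows $U$ and $n$. In the \textbf{random order model (ROM)}, the online vertices arrive in a uniformly random order $v_1,\ldots,v_n$, and we write $V_t:=\{v_1,\ldots,v_t\}$. At step $t$, the algorithm is given the weights, probabilities and constraint of $v_t$, and makes all of its probes to $\partial(v_t)$.

An \textbf{offline probing algorithm} knows $G$, but not the states, and may probe adaptively in any order. By convention it halts on seeing a state of probability zero, so that its execution is defined for every assignment of states. The \textbf{committal benchmark} is an offline probing algorithm whose matching has the largest expected weight, and $\OPT(G)$ denotes this expected weight.

\subsection{Our Results}

Our main contribution is a short, self-contained proof of the following theorem. Algorithm~\ref{alg:rom} below is Algorithm 2 of \cite{BMR}.

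\begin{theorem}[Borodin, MacRury and Rakheja \cite{BMR}]\label{thm:main}
Let $G$ be an edge-weighted stochastic graph with $n$ online vertices and substring-closed probing constraints. In the ROM, the matching $\scr{M}$ of Algorithm~\ref{alg:rom} satisfies
\[
\mb{E}[w(\scr{M})]\ \ge\ \frac{\lfloor n/\eu\rfloor}{n}\cdot\OPT(G)\ \ge\ \left(\frac1\eu-\frac1n\right)\cdot\OPT(G).
\]
\end{theorem}

The obstacle identified in \cite[Appendix B]{BMR} is that the LP picks a string for $v$ independently of the states of $\partial(v)$, whereas the string probed by the benchmark depends on those states. We instead use the string which the benchmark \emph{would} probe if every edge of $\partial(v)$ were inactive. This string has the required independence, and its first active edge is exactly the benchmark's match for $v$ (Lemma~\ref{lem:relaxation}). Neither the relaxed problem nor the non-adaptivity lemma is then needed.

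Related devices have been used for other purposes. Fixing the randomness away from one arrival is in the spirit of the path-based analysis of Goyal and Udwani \cite{GU}; see also Niazadeh and Udwani \cite{NU}, who analyze the greedy algorithm with patience against an interleaving benchmark. In \cite[Appendix A]{BMR}, a one-vertex strategy is obtained by simulating the other edges, in order to justify a different LP. Gupta, Nagarajan and Singla \cite{GNS} bound adaptivity gaps by following the all-inactive branch of a decision tree. The random order part of our proof is the argument of Kesselheim et al.~\cite{KRTV}, which we arrange as an induction on the set of arrivals, as Ezra et al.~\cite{EFGT} do.

Theorem 1.1 of \cite{BMR} makes one further claim: for constraints which are also permutation-closed, the algorithm can be implemented efficiently using \textbf{membership queries}, each of which tests whether one string lies in $\scr{C}_v$. We do not prove this claim, because it is false. In fact, no algorithm which makes polynomially many such queries has a constant competitive ratio.

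\begin{proposition}\label{prop:membership}
Let $n,\ell\ge1$. Suppose an online probing algorithm accesses the constraints only by membership queries, and makes at most $Q$ of them whenever $|V|=n$ and $|U|=2\ell^2$. Then there is a stochastic graph $G$ of this size, with unit weights and substring-closed, permutation-closed constraints, on which
\[
\OPT(G)\ge 1-1/\eu \qquad\text{and}\qquad \mb{E}[w(\scr{M})]\le 1/\ell+Q\cdot 2^{-\ell}.
\]
\end{proposition}

What the ellipsoid argument of \cite{BMR,BMRprophet} does give is the following. A \textbf{demand query} specifies $v\in V$ and rational values $(c_e)_{e\in\partial(v)}$. It returns a string of $\scr{C}_v$ which maximizes the expected value of its first active edge (taken to be $0$ if there is none).

\begin{proposition}\label{prop:demand}
For rational weights and probabilities, Algorithm~\ref{alg:rom} can be implemented in polynomial time given a deterministic oracle for demand queries. For patience constraints, no oracle is needed.
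\end{proposition}

Section~\ref{sec:edge} contains the entire proof of Theorem~\ref{thm:main}. The two propositions are independent of it, and are proven in Section~\ref{sec:efficiency}.

\section{Edge Weights}\label{sec:edge}

For a string $\bm{e}=(e_1,\ldots,e_k)$, let $q_{u,v}(\bm{e})$ be the probability that $(u,v)$ is the first active edge of $\bm{e}$. This is $p_{e_i}\prod_{j<i}(1-p_{e_j})$ if $(u,v)=e_i$, and $0$ if $(u,v)$ does not occur in $\bm{e}$. The configuration LP for a set $S\subseteq V$ chooses a probability distribution $x_v$ on $\scr{C}_v$ for each $v\in S$, so as to
\begin{align}
\text{maximize}\quad & \sum_{v\in S}\sum_{u\in U} w_{u,v}\cdot y_{u,v} \tag{LP-config}\label{LP:config}\\
\text{subject to}\quad & y_{u,v}=\sum_{\bm{e}\in\scr{C}_v} q_{u,v}(\bm{e})\cdot x_v(\bm{e}) && \forall u\in U,\ v\in S, \label{eqn:marginal}\\
& \sum_{v\in S} y_{u,v}\le 1 && \forall u\in U. \label{eqn:capacity}
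\end{align}
Denote its optimum value by $\LP(S)$.

\begin{lemma}\label{lem:relaxation}
$\OPT(G)\le\LP(V)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:relaxation}]
We may assume that the benchmark never probes an edge $e$ with a matched endpoint. Such an edge can never join the matching, so the benchmark can toss a private coin of bias $p_e$ in place of the probe. This preserves the distribution of its matching $\scr{M}^*$, and is allowed because the constraints are substring-closed. Every active edge which it probes now joins $\scr{M}^*$.

Fix $v\in V$. Alongside the real execution, consider a second execution with the same coins and the same states outside $\partial(v)$, in which every edge of $\partial(v)$ is reported inactive. Let $\sigma_v\in\scr{C}_v$ be the string probed at $v$ in the second execution. By construction, $\sigma_v$ is independent of the real states of $\partial(v)$.

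The two executions agree until they probe an edge of $\partial(v)$ which is really active, at which point the real execution matches that edge. If this never happens, then they agree throughout and $v$ stays unmatched. Hence
\[
(u,v)\in\scr{M}^* \quad\Longleftrightarrow\quad (u,v)\text{ is the first edge of $\sigma_v$ which is really active}.
\]
Take $x_v$ to be the distribution of $\sigma_v$. By independence, \eqref{eqn:marginal} gives $y_{u,v}=\mb{P}[(u,v)\in\scr{M}^*]$. These values satisfy \eqref{eqn:capacity} because $\scr{M}^*$ is a matching, and their objective value is $\mb{E}[w(\scr{M}^*)]=\OPT(G)$.
\end{proof}

\begin{remark}
The string $\sigma_v$ may depend on the states at other vertices, and the strings $(\sigma_v)_{v\in V}$ may be correlated. This does no harm, since the LP involves only the distribution of each string separately.
\end{remark}

We now state the algorithm. Set $r:=\lfloor n/\eu\rfloor$, and for each $S\subseteq V$ let $(x^S,y^S)$ be an optimum solution to \ref{LP:config} for $S$. As in \cite{BMR}, this solution is determined by the stochastic graph on $U\cup S$, and does not depend on the order in which $S$ arrived.

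\begin{algorithm}[H]
\caption{Edge-weighted probing in the ROM \cite{BMR}}\label{alg:rom}
\begin{algorithmic}[1]
\Require $U$ and $n$.
\State $\scr{M}\leftarrow\emptyset$.
\For{$t=1,\ldots,n$}
\If{$t\ge r$}
\State Draw a string from the distribution $x^{V_t}_{v_t}$.
\State Probe its edges in order, stopping at the first active edge.
\If{an active edge $(u,v_t)$ was found and $u$ is unmatched}
\State Add $(u,v_t)$ to $\scr{M}$.
\EndIf
\EndIf
\EndFor
\State \Return $\scr{M}$.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:main} is trivial when $r=0$, so assume that $r\ge1$. We say that $v_t$ \textbf{commits} to $u$ if step $t$ finds the active edge $(u,v_t)$, whether or not $u$ is already matched. For $S\subseteq V$ of size $t$, define
\[
a_u(S):=\mb{P}[\,u\text{ is unmatched after step }t \mid V_t=S\,].
\]
Suppose that $t\ge r$. Given $V_t=S$, the vertex $v_t$ is uniform in $S$. Given also $v_t=v$, the earlier steps process $S\setminus\{v\}$ in uniformly random order, and they involve neither the string drawn for $v$ nor the states of $\partial(v)$. Thus, given $V_t=S$ and $v_t=v$,
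\begin{equation}\label{eqn:step}
\begin{gathered}
\text{$u$ is unmatched before step $t$ with probability $a_u(S\setminus\{v\})$,}\\
\text{and, independently, $v$ commits to $u$ with probability $y^S_{u,v}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:available}
If $u\in U$ and $|S|=t\ge r-1$, then $a_u(S)\ge f(t):=\prod_{j=r}^{t}(1-1/j)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:available}]
Both sides equal $1$ when $t=r-1$. For $t\ge r$, we apply \eqref{eqn:step}, induction and \eqref{eqn:capacity} to get
\[
a_u(S)=\frac1t\sum_{v\in S}a_u(S\setminus\{v\})\,(1-y^S_{u,v})\ \ge\ f(t-1)\left(1-\frac1t\right)=f(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W_t$ be the weight added to $\scr{M}$ at step $t\ge r$. By \eqref{eqn:step} and Lemma~\ref{lem:available},
\[
\mb{E}[W_t\mid V_t=S]=\frac1t\sum_{v\in S}\sum_{u\in U}w_{u,v}\,y^S_{u,v}\,a_u(S\setminus\{v\})\ \ge\ \frac{f(t-1)}{t}\cdot\LP(S).
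\]
An optimum solution for $V$ restricts to a feasible solution for $V_t$, and each online vertex lies in $V_t$ with probability $t/n$. Therefore $\mb{E}[\LP(V_t)]\ge\frac tn\LP(V)$, and Lemma~\ref{lem:relaxation} gives $\mb{E}[W_t]\ge f(t-1)\cdot\OPT(G)/n$. Now $f(r-1)=1$, and $f(j)=(r-1)/j$ for $j\ge r$. Summing over $t=r,\ldots,n$,
\[
\mb{E}[w(\scr{M})]\ \ge\ \left(1+(r-1)\sum_{j=r}^{n-1}\frac1j\right)\frac{\OPT(G)}{n}\ \ge\ \frac rn\cdot\OPT(G),
\]
where the last inequality holds because $\sum_{j=r}^{n-1}1/j\ge\ln(n/r)\ge1$.
\end{proof}

\section{Efficiency}\label{sec:efficiency}

We first show that membership queries do not suffice, using the standard method of hiding one large feasible set.

\begin{proof}[Proof of Proposition \ref{prop:membership}]
Give every edge weight $1$. Fix $s\in V$, and give its $2\ell^2$ edges probability $1/\ell^2$. Every other online vertex has patience $1$ and edges of probability $0$. Let $G_0$ be the instance in which $s$ has patience $\ell$. On $G_0$, any algorithm earns at most $\ell/\ell^2=1/\ell$ in expectation.

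Split $\partial(s)$ into $\ell^2$ pairs, and form $H$ by choosing one edge from each pair, uniformly and independently. Let $G_H$ be the instance in which $\scr{C}_s$ consists of the strings which have length at most $\ell$ or use only edges of $H$. This constraint is substring-closed and permutation-closed. Probing the edges of $H$ shows that $\OPT(G_H)\ge1-(1-1/\ell^2)^{\ell^2}\ge1-1/\eu$.

Execute the algorithm on $G_0$ and on $G_H$ with the same coins, states and arrival order. The executions agree unless the one on $G_0$ queries a string of more than $\ell$ distinct edges, all of which lie in $H$. That execution is independent of $H$, so each of its queries has this property with probability at most $2^{-\ell}$. The matching has weight at most $1$, so the expected weight earned on $G_H$, averaged over $H$, is at most $1/\ell+Q\cdot2^{-\ell}$. Some choice of $H$ therefore satisfies the claim.
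\end{proof}

\begin{remark}
For fixed $n\ge3$ and $Q$ polynomial in $\ell$, the resulting ratio tends to $0$ as $\ell\to\infty$, whereas $1/\eu-1/n>0$. The efficiency claim in \cite{BMR} relies on the dynamic program of \cite[Theorem 3.1]{BMR} to answer demand queries. For a general constraint, a subproblem of that program depends on the whole set of edges chosen so far, so there can be exponentially many subproblems.
\end{remark}

For the positive result we use the ellipsoid method in the following form \cite[Lemma 6.5.15]{GLS}. Suppose that a rational LP has a finite optimum, polynomially many variables, an objective and constraints each of polynomial encoding length, and a separation oracle which returns violated constraints. Then an optimum solution to its dual, of polynomial support, can be found deterministically in polynomial time with polynomially many oracle calls.

\begin{proof}[Proof of Proposition \ref{prop:demand}]
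After eliminating $y$ by \eqref{eqn:marginal}, \ref{LP:config} is the dual of the following LP, whose variables are $\alpha_u\ge0$ for $u\in U$ and $\beta_v\in\mb{R}$ for $v\in S$:
\begin{align*}
\text{minimize}\quad&\sum_{u\in U}\alpha_u+\sum_{v\in S}\beta_v\\
\text{subject to}\quad&\beta_v\ge\sum_{u\in U}(w_{u,v}-\alpha_u)\cdot q_{u,v}(\bm{e}) &&\forall v\in S,\ \bm{e}\in\scr{C}_v.
\end{align*}
One demand query for each $v$, with $c_{u,v}:=w_{u,v}-\alpha_u$, finds a violated constraint if there is one. We can thus compute an optimum $x^S$ of polynomial support in polynomial time, and sample from it. Listing the vertices of $S$ by name, rather than by arrival time, makes $x^S$ independent of the arrival order.

For patience $\ell$, demand queries are answered by the dynamic program of \cite{PGR,BGMS}, which we recall. If $e$ and $e'$ are adjacent in a string, then the advantage of placing $e$ first is a non-negative multiple of $c_e-c_{e'}$. Hence some optimum string respects an ordering $e_1,\ldots,e_m$ of $\partial(v)$ by non-increasing value. The best value $D(i,k)$ attainable with at most $k$ of the edges $e_i,\ldots,e_m$ is $0$ if $k=0$ or $i>m$, and otherwise
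\[
D(i,k)=\max\bigl\{D(i+1,k),\ p_{e_i}c_{e_i}+(1-p_{e_i})\,D(i+1,k-1)\bigr\}.
\]
This yields $D(1,\min\{\ell,m\})$, and a string attaining it, in polynomial time.
\end{proof}

\section{Conclusion and Open Problems}

The $1/\eu$ guarantee in the probing model follows from the classical secretary matching argument and one observation: the benchmark matches each online vertex along the first active edge of a string which is independent of that vertex's edge states. Our arguments leave two questions unanswered.

\begin{itemize}
\item Lemma~\ref{lem:relaxation} depends on commitment. What is the best ratio in the ROM against the non-committal benchmark of \cite{BMR}, which selects its matching after making all of its probes?
\item In view of Proposition~\ref{prop:membership}, which classes of probing constraints admit an asymptotic ratio of $1/\eu$ with polynomially many membership queries?
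\end{itemize}

\end{document}
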